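\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=23cm,centering]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Var}{Var}

\title{\bf\Large A proof of the Frankl--Tokushige conjecture and the threshold for $r$-cross $t$-intersecting families of subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

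\begin{document}
\maketitle

\begin{abstract}
Let $\cF_1,\ldots,\cF_r$ be $r$-cross $t$-intersecting families of subspaces of $\mathbb F_q^n$, where the members of $\cF_i$ have dimension $k_i$ and $n>k_1\geq\cdots\geq k_r\geq t$. Frankl and Tokushige conjectured that
$$\prod_{i=1}^r|\cF_i|\leq\prod_{i=1}^r\gb{n-t}{k_i-t}$$
when $t=1$ and $n\geq rk_1/(r-1)$. Li, Lv and Wen recently proved this inequality for $r\geq3$, all $t$ and $n\geq r(k_1+t)/(r-1)+1$.

We prove the conjecture in full. We also prove the inequality for all $q$ and $t$ whenever $n>(k_1+\cdots+k_r)/(r-1)$, a condition independent of $t$. For each $r\geq3$ we obtain it in the whole range $n\geq rk_1/(r-1)$, apart from finitely many parameter sets, all with $t\geq2$. The extremal families are determined in these results. For equal dimensions $k\geq t+r(r-1)$, the inequality fails at every $n$ with $k<n<rk/(r-1)$. The main tool is a compression in the exterior algebra which reduces the problem to shifted families of weighted sets.
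\end{abstract}

\section{Introduction}
The Erd\H{o}s--Ko--Rado theorem \cite{EKR} determines the largest intersecting families of $k$-sets, and it has analogues for many other structures; see the survey \cite{FT}. This paper concerns the analogue for several families of subspaces.

Throughout, $V$ is a vector space of dimension $n$ over $\mathbb F_q$ and $t$ is a positive integer. We write $[a]=\{1,\ldots,a\}$ and $(a,b]=[b]\setminus[a]$. The set of $k$-subspaces of $V$ is denoted by $\gb Vk$, and its size is the Gaussian binomial coefficient $\gb nk$. Families $\cF_i\subseteq\gb V{k_i}$ ($i\in[r]$) are \emph{$r$-cross $t$-intersecting} if $\dim(F_1\cap\cdots\cap F_r)\geq t$ whenever $F_i\in\cF_i$ for all $i$. They form a \emph{$t$-star} if there is a $t$-subspace $T$ such that each $\cF_i$ consists of all $k_i$-subspaces containing $T$. The basic question is when $t$-stars maximize the product of the sizes, that is, when
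\begin{equation}\label{main}
\prod_{i=1}^r|\cF_i|\leq\prod_{i=1}^r\gb{n-t}{k_i-t}.
\end{equation}

For a single $t$-intersecting family and $n\geq2k$, the bound $\gb{n-t}{k-t}$ and its cases of equality are due to Hsieh \cite{Hsieh}, Frankl and Wilson \cite{FW}, and Tanaka \cite{Tanaka}. Now let $k_1\geq\cdots\geq k_r\geq t$. For $r=2$ and $n\geq2k_1$, inequality \eqref{main} was proved by Tokushige \cite{Tok} when $k_1=k_2$, and by Suda and Tanaka \cite{ST} when $t=1$. For arbitrary $r$, Cao, Lu, Lv and Wang \cite{CLLW} proved it for $n\geq k_1+k_2+t+1$. Wen and Lv (see \cite[Section 1]{LLW}) lowered this to $n\geq k_1+k_r+1$ for $q\geq3$ and to $n\geq k_1+k_r+2$ for $q=2$.

Much smaller values of $n$ should suffice when $r\geq3$. Chowdhury and Patk\'os \cite{CP} showed that $n\geq rk_1/(r-1)$ is enough if $t=1$ and the families coincide, and Frankl and Tokushige proposed the following extension.

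\begin{conjecture}[\cite{FT}]\label{conj}
If $n\geq\frac r{r-1}\max_ik_i$, then all $r$-cross $1$-intersecting families $\cF_i\subseteq\gb V{k_i}$ satisfy \eqref{main} with $t=1$.
\end{conjecture}

The corresponding conjecture for sets was settled by Chang, Liu and Liu \cite{CLL}. For subspaces and $r\geq3$ there are two recent partial results. Shimizu and Tokushige \cite{ShT} proved Conjecture \ref{conj} when all $k_i$ equal $k$ and $n-k$ is sufficiently large in terms of $q$ and $r$. Li, Lv and Wen \cite[Theorem 1.1]{LLW} proved \eqref{main} for every $t$ under the assumption
\begin{equation}\label{old}
n\geq\frac r{r-1}(k_1+t)+1.
\end{equation}
This leaves up to three values of $n$ in the conjecture, and for general $t$ the gap grows linearly with $t$.

\subsection{Main results}
Our first theorem removes the dependence on $t$ from \eqref{old}, and replaces the largest dimension by the average dimension.

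\begin{theorem}\label{thm1}
Let $r\geq2$, $n>k_1\geq\cdots\geq k_r\geq t$ and
$$n>\frac{k_1+\cdots+k_r}{r-1}.$$
If $\cF_i\subseteq\gb V{k_i}$ $(i\in[r])$ are $r$-cross $t$-intersecting, then \eqref{main} holds, with equality if and only if they form a $t$-star.
\end{theorem}

For no $r$ can the hypothesis be relaxed to a non-strict inequality. Indeed, let $k_r=t=r-1$ and $k_i=n-1$ for $i<r$, and fix a $(t+1)$-subspace $M$. Take $\cF_r=\gb Mt$, and let the other families consist of all hyperplanes containing $M$. As $n\to\infty$, the ratio of the two sides of \eqref{main} tends to $q^{-t}\gb{t+1}1>1$.

Theorem \ref{thm1} covers the range $n\geq rk_1/(r-1)$ unless all $k_i$ equal $k$ and $n=rk/(r-1)$. Our second theorem concerns this boundary case.

\begin{theorem}\label{thm2}
Let $r\geq3$, $k\geq t$ and $n=\frac{rk}{r-1}$. Suppose that $t=1$ or $q^{n-k}\geq2^{2r+5}$. If $\cF_1,\ldots,\cF_r\subseteq\gb Vk$ are $r$-cross $t$-intersecting, then \eqref{main} holds, with equality if and only if they form a $t$-star.
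\end{theorem}

Since the case $r=2$ of the conjecture is in \cite{ST}, the two theorems give the following.

\begin{corollary}
Conjecture \ref{conj} is true for all parameters. For $r\geq3$, only $1$-stars attain the bound.
\end{corollary}

For $t\geq2$, the condition on families of $k$-subspaces is vacuous only when $n\leq(rk-t)/(r-1)$, so one might expect the true threshold to depend on $t$. It does not, once $k-t$ is moderately large.

\begin{theorem}\label{thm3}
Let $r\geq3$, $k\geq t+r(r-1)$ and $k<n<\frac{rk}{r-1}$. Then some $r$-cross $t$-intersecting families $\cF_1,\ldots,\cF_r\subseteq\gb Vk$ violate \eqref{main}.
\end{theorem}

In particular, let $r\geq3$ and $n>k\geq t+(r-1)(2r+5)$. Then, over every finite field, $t$-stars are optimal among families of $k$-subspaces \emph{if and only if} $n\geq rk/(r-1)$.

Taking all families equal in Theorem \ref{thm1}, we also find that an $r$-wise $t$-intersecting family in $\gb Vk$ has at most $\gb{n-t}{k-t}$ members whenever $n>rk/(r-1)$. This improves the range $n\geq\frac{rk-t}{r-1}+t+1$ of \cite[Theorem 1.2]{LLW}.

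\begin{remark}
Within the range $r\geq3$, $n\geq rk_1/(r-1)$, we do not decide \eqref{main} when $t\geq2$, $k_1=\cdots=k_r=k$, $n=rk/(r-1)$ and $q^{n-k}<2^{2r+5}$ all hold. For each $r$ these are finitely many parameter sets.
\end{remark}

\subsection{Our techniques}
We use neither the $t$-cover method of \cite{LLW} nor the junta method of \cite{ShT}. The proofs have three ingredients.
\begin{itemize}
\item \emph{Compression of linear spans.} We replace a family by the span of its Pl\"ucker vectors and compress this span. The realization of combinatorial shifting \cite{EKR,Frankl} by such degenerations is due to Knutson \cite{Knutson}. It was applied to intersection problems in the exterior algebra by Woodroofe \cite{Woodroofe} and by Bulavka, Gandini and Woodroofe \cite{BGW}, and our operator is a coordinate-free form of the slow shifting in \cite{BGW}. What we need in addition is that, over $\mathbb F_q$, it never decreases the number of decomposable vectors (Lemma \ref{compress}). This reduces the problem to Schubert unions in the sense of Hansen, Johnsen and Ranestad \cite{HJR}, that is, to shifted families of weighted sets.

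\item \emph{Moving a block.} From an $r$-tuple of sets we cut off the shortest top segment whose length equals the total number of elements in it, and move this segment to the bottom. The segment can be recognized afterwards, and the weight changes by a known power of $q$. Theorem \ref{thm1} then follows by induction and a geometric series.

\item \emph{Two arguments at the boundary.} For $t=1$ we add the families one at a time. We use the spectra of $q$-Kneser graphs, as do \cite{FW,ShT,ST}, together with a multiplicative potential that makes the iteration exact. For general $t$ we adapt Frankl's random walk method \cite{Frankl}, in the form used for cross intersecting families by Frankl, Lee, Siggers and Tokushige \cite{FLST}.
\end{itemize}

\subsection{Organization}
Section \ref{sec2} contains elementary estimates and the reduction to shifted families. Theorem \ref{thm1} is proved in Section \ref{sec3}, and Theorems \ref{thm2} and \ref{thm3} are proved in Section \ref{sec4}.

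\section{Preliminaries and compression}\label{sec2}
We pass to orthogonal complements with respect to a non-degenerate symmetric bilinear form. Put
$$\cA_i=\{F^\perp:F\in\cF_i\},\qquad \ell_i=n-k_i,\qquad w=n-t,\qquad L=\ell_1+\cdots+\ell_r.$$
The $\cF_i$ are $r$-cross $t$-intersecting exactly when the families $\cA_i\subseteq\gb V{\ell_i}$ are \emph{$w$-bounded}, meaning that $\dim(A_1+\cdots+A_r)\leq w$ for all $A_i\in\cA_i$. A $t$-star becomes the tuple $\cA_i=\gb W{\ell_i}$ for one $w$-subspace $W$, and the right side of \eqref{main} becomes $\prod_i\gb w{\ell_i}$. Theorem \ref{thm1} concerns $n<L$, and Theorem \ref{thm2} concerns $n=L$. (For equal families, $w=L-1$ and $n\geq L$, one obtains the Erd\H{o}s matching problem for vector spaces; see \cite{FSYZ,EMT}.)

For integers $a,b\geq0$, let
$$N(a,b)=q^{-ab}\gb{a+b}a=\prod_{i=1}^a\frac{1-q^{-b-i}}{1-q^{-i}}.$$
This function is symmetric and non-decreasing in each variable.

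\begin{lemma}\label{gauss}
The following hold.
\begin{itemize}
\item[\rm(i)] $1\leq N(a,b)<4$.
\item[\rm(ii)] If $a\geq1$, then $N(a,b)<\min\{q^a,N(a+1,a+1)\}$.
\item[\rm(iii)] For $m\geq\max\{\ell,1\}$, the ratio $\gb{m-1}\ell/\gb m\ell$ is at most $q^{-\ell}$ and is non-decreasing in $m$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $N(0,b)=1$. For $a\geq1$ put $c=\prod_{i=1}^a(1-q^{-i})$, so that $1\leq N(a,b)<1/c$. Clearly $c\geq q^{-a}$ and $c\geq\frac12(1-\sum_{i\geq2}2^{-i})=\frac14$. Also $\prod_{i\geq a+2}(1-q^{-i})\geq1-q^{-a-1}$, whence $N(a+1,a+1)\geq1/c$. This proves (i) and (ii). The ratio in (iii) equals $(q^{m-\ell}-1)/(q^m-1)$.
\end{proof}

\begin{lemma}\label{sameW}
Let $1\leq\ell_i\leq w<L$, and let $W_1,\ldots,W_r$ be $w$-subspaces. If the families $\gb{W_i}{\ell_i}$ are $w$-bounded, then $W_1=\cdots=W_r$.
\end{lemma}
\begin{proof}
Suppose that $W_1\neq W_2$. Choose $w+1$ vectors in turn, at most $\ell_i$ of them from $W_i$, taking the first from $W_1\setminus W_2$ and the last from $W_2$. Each of the first $w$ can be chosen outside the span of its predecessors. They span a $w$-subspace different from $W_2$, so the same is true of the last. These $w+1$ independent vectors contradict $w$-boundedness.
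\end{proof}

For $A\in\gb V\ell$, let $\omega_A\in\Lambda^\ell V$ be the wedge product of a basis of $A$. For a linear subspace $U\leq\Lambda^\ell V$, put
$$\cD(U)=\Big\{A\in\gb V\ell:\omega_A\in U\Big\}.$$
Write $\iota_\phi$ for contraction with a linear functional $\phi$. For $w<L$, we call subspaces $U_i\leq\Lambda^{\ell_i}V$ ($i\in[r]$) \emph{$w$-bounded} if
\begin{equation}\label{wedge}
D_1\omega_1\wedge\cdots\wedge D_r\omega_r=0
\end{equation}
whenever $\omega_i\in U_i$ and the $D_i$ are products of contractions, with $L-w-1$ contractions in total. The $j$-fold contractions of $\omega_A$ span $\Lambda^{\dim A-j}A$. So for $\omega_i=\omega_{A_i}$, the equations \eqref{wedge} say precisely that $\dim(A_1+\cdots+A_r)\leq w$.

Given a decomposition $V=\langle p\rangle\oplus H$ with $p\neq0$, let $\pi$ denote the projection onto $H$ along $p$, and also the induced algebra map on $\Lambda V$. The kernel of the latter is $p\wedge\Lambda H$. The \emph{compression} of $U\leq\Lambda^\ell V$ is
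$$C(U)=\pi(U)\oplus(U\cap\ker\pi).$$
It has the same dimension as $U$.

\begin{lemma}\label{compress}
Let $\ell\geq1$ and $U\leq\Lambda^\ell V$.
\begin{itemize}
\item[\rm(i)] $|\cD(U)|\leq|\cD(C(U))|$.
\item[\rm(ii)] If equality holds in {\rm(i)} and $C(U)=\Lambda^\ell W$ with $\dim W=w\geq\ell$, then $U=\Lambda^\ell W'$ for some $w$-subspace $W'$.
\item[\rm(iii)] If $U_1,\ldots,U_r$ are $w$-bounded, then so are $C(U_1),\ldots,C(U_r)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) If $A\in\cD(U)$ contains $p$, then $\omega_A\in U\cap\ker\pi$, so $A\in\cD(C(U))$. An $\ell$-subspace not containing $p$ is the graph $B_\phi=\{v+\phi(v)p:v\in B\}$ for a unique $B\in\gb H\ell$ and $\phi\in B^*$, and we may take
$$\omega_{B_\phi}=\omega_B+p\wedge\iota_\phi\omega_B.$$
Fix $B$ and suppose that $B_{\phi_0}\in\cD(U)$ for some $\phi_0$. Then $\omega_B\in\pi(U)$. For every $B_\phi\in\cD(U)$, subtraction gives $p\wedge\iota_{\phi-\phi_0}\omega_B\in U\cap\ker\pi$, and hence $B_{\phi-\phi_0}\in\cD(C(U))$. These maps together form an injection from $\cD(U)$ to $\cD(C(U))$.

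(ii) We have $|\cD(U)|=\gb w\ell$ and $\dim U=\binom w\ell$. So it suffices to find a $w$-subspace $W'$ containing all members of $\cD(U)$. If $\ell=1$, take $W'=U$. By the proof of (i), every $A\in\cD(U)$ satisfies $A\subseteq W$ or $\pi(A)\subseteq W$. Hence $W'=W$ works if $p\in W$.

Now let $\ell\geq2$ and $p\notin W$. Then $\pi$ is injective on $\Lambda^\ell W=C(U)$, so $U\cap\ker\pi=0$. Thus $\pi$ maps $U$ isomorphically onto $\Lambda^\ell W$, and $W\subseteq H$. By counting, each $B\in\gb W\ell$ has exactly one graph $B_{\phi_B}$ in $\cD(U)$. In particular, the preimage in $U$ of a decomposable vector is decomposable.

Recall that for distinct $\ell$-subspaces $A,A'$, the vector $\omega_A+\omega_{A'}$ is decomposable if and only if $\dim(A\cap A')=\ell-1$. Consequently, if $B,B'\in\gb W\ell$ meet in dimension $\ell-1$, then so do their graphs, which means that $\phi_B=\phi_{B'}$ on $B\cap B'$. Any two $\ell$-subspaces of $W$ containing a vector $v$ are joined by a chain of such neighbours, all containing $v$. Hence the $\phi_B$ are the restrictions of one function $\phi$ on $W$. It is linear, since any two vectors lie in a common $B$. Take $W'$ to be its graph.

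(iii) Grade $\Lambda V$ by giving $\Lambda H$ grade $0$ and $p\wedge\Lambda H$ grade $1$. Then $C(U_i)$ is spanned by the lowest non-zero homogeneous components $\omega_i'$ of the non-zero vectors $\omega_i\in U_i$. The contraction $\iota_\phi$ preserves the grade if $\phi(p)=0$, and lowers it by one if $\phi(H)=0$. By multilinearity it suffices to consider these two kinds. For them, $D_1\omega_1'\wedge\cdots\wedge D_r\omega_r'$ is a homogeneous component of the left side of \eqref{wedge}, so it vanishes.
\end{proof}

Fix a basis $e_1,\ldots,e_n$ of $V$ and put $V_u=\langle e_1,\ldots,e_u\rangle$. The \emph{pivot set} of $A\in\gb V\ell$ is the set $S\in\binom{[n]}\ell$ such that $|S\cap[u]|=\dim(A\cap V_u)$ for all $u$. Counting reduced echelon forms shows that the number of subspaces with pivot set $S=\{s_1<\cdots<s_\ell\}$ is its \emph{weight}
$$\wt(S)=q^{\sum_j(s_j-j)}.$$
For $X\subseteq[a]$ and a finite set $Y$ of positive integers, we have
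\begin{equation}\label{concat}
\wt\big(X\cup(Y+a)\big)=\wt(X)\wt(Y)\,q^{(a-|X|)|Y|}.
\end{equation}
The weight of a tuple of sets is the product of their weights, and the weight of a collection is the sum of the weights of its members. For $\cS\subseteq\binom{[n]}\ell$, let $\Omega(\cS)$ be the family of subspaces with pivot set in $\cS$, so that $|\Omega(\cS)|=\wt(\cS)$.

For $\ell$-sets $S$ and $T$, write $T\preceq S$ if $|T\cap[u]|\geq|S\cap[u]|$ for all $u$. A family is \emph{shifted} if it is closed downwards under $\preceq$. We call families $\cS_i\subseteq\binom{[n]}{\ell_i}$ ($i\in[r]$) \emph{$w$-admissible} if for every choice of $S_i\in\cS_i$ there is an integer $u\geq0$, called a \emph{witness}, such that
\begin{equation}\label{witness}
u+\sum_{i=1}^r|S_i\setminus[u]|\leq w.
\end{equation}
In that case the families $\Omega(\cS_i)$ are $w$-bounded, as one sees by passing to $V/V_u$.

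\begin{proposition}\label{reduce}
Let $1\leq\ell_i\leq w<n\leq L$, and let $\cA_i\subseteq\gb V{\ell_i}$ $(i\in[r])$ be $w$-bounded. There are shifted $w$-admissible families $\cS_i\subseteq\binom{[n]}{\ell_i}$ with the following properties.
\begin{itemize}
\item[\rm(i)] $|\cA_i|\leq\wt(\cS_i)$ for all $i$.
\item[\rm(ii)] If $\cS_i=\binom{[w]}{\ell_i}$ and $|\cA_i|=\gb w{\ell_i}$ for all $i$, then there is a $w$-subspace $W$ with $\cA_i=\gb W{\ell_i}$ for all $i$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $U_i$ be the span of $\{\omega_A:A\in\cA_i\}$. Then $\cA_i\subseteq\cD(U_i)$, and the $U_i$ are $w$-bounded by multilinearity. We apply a sequence of compressions to all of them simultaneously. Put $H_j=\langle e_h:h\neq j\rangle$.

First use $(p,H)=(e_j,H_j)$, with projection $\pi_j$, for $j=1,\ldots,n$ in turn. The $j$th step produces $\pi_j$-invariant subspaces. It also preserves $\pi_h$-invariance, because the projections commute. After these $n$ steps, each subspace is therefore spanned by monomials $e_S=\bigwedge_{s\in S}e_s$.

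Next consider $(p,H)=(e_j-e_h,H_j)$ with $h<j$, so that $\pi(e_j)=e_h$. A monomial subspace is the direct sum of its intersections with the $\pi$-invariant spaces $e_R\wedge\Lambda\langle e_h,e_j\rangle$, where $R\subseteq[n]\setminus\{h,j\}$. The compression changes such an intersection only if it equals $\langle e_R\wedge e_j\rangle$, and then replaces it by $\langle e_R\wedge e_h\rangle$. This is the usual shift from $j$ to $h$ on the index sets. Every shift that changes a family decreases the total sum of the elements of its sets. So after finitely many steps we reach spaces $U_i'=\langle e_S:S\in\cS_i\rangle$ with every $\cS_i$ shifted.

If $A$ has pivot set $S$, then $\omega_A$ involves $e_S$, and otherwise only monomials $e_T$ with $T\preceq S$. Hence $\cD(U_i')=\Omega(\cS_i)$, and (i) follows from Lemma \ref{compress}(i). In the situation of (ii), we have $\cA_i=\cD(U_i)$ and equality holds at every step. Applying Lemma \ref{compress}(ii) backwards gives $\cA_i=\gb{W_i}{\ell_i}$ for $w$-subspaces $W_i$, and these coincide by Lemma \ref{sameW}.

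Admissibility is a standard consequence of shiftedness \cite{Frankl}; we include the argument. By Lemma \ref{compress}(iii), $|T_1\cup\cdots\cup T_r|\leq w$ for all $T_i\in\cS_i$. Suppose that $(S_1,\ldots,S_r)$ has no witness, and list its elements with multiplicity as $x_1\geq\cdots\geq x_L$. The failure of \eqref{witness} at $u=w+1-j$ gives $x_j\geq w+2-j$ for $j\in[w+1]$. Put $w+2-j$ into $R_i$ if $x_j$ came from $S_i$, and complete $R_i$ to an $\ell_i$-set $T_i$ by adding the smallest positive integers not in $R_i$. For every $u$, either $[u]\subseteq T_i$ or $|T_i\setminus[u]|=|R_i\setminus[u]|\leq|S_i\setminus[u]|$. Hence $T_i\preceq S_i$, and so $T_i\in\cS_i$. But the $T_i$ cover $[w+1]$, a contradiction.
\end{proof}

\section{Product bounds above the threshold}\label{sec3}
In this section we bound the weights of shifted admissible families when $n<L$, and deduce Theorem \ref{thm1}. We allow $\ell_i=0$, and write $P=\prod_i\gb w{\ell_i}$. Note that if the families are non-empty, then \eqref{witness} forces $\ell_i\leq w$.

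\subsection{Shifted families}
We first show that one set leaving $[w]$ excludes most tuples inside $[w]$.

\begin{lemma}\label{inside}
Let $\cS_i\subseteq\binom{[n]}{\ell_i}$ $(i\in[r])$ be non-empty, shifted and $w$-admissible. If one of them has a member not contained in $[w]$, then
$$\prod_{i=1}^r\wt\Big(\cS_i\cap\binom{[w]}{\ell_i}\Big)<\frac{q^{w+1-L}}{q-1}\,P.$$
\end{lemma}
\begin{proof}
Say $\cS_1$ has such a member. By shiftedness it contains $[\ell_1-1]\cup\{w+1\}$, so $V_{\ell_1-1}+\langle e_{w+1}\rangle\in\Omega(\cS_1)$. If $A_i\in\Omega(\cS_i)$ and $A_i\subseteq V_w$ for $2\leq i\leq r$, then $\dim(V_{\ell_1-1}+A_2+\cdots+A_r)\leq w-1$. Thus $A_2,\ldots,A_r$ lie in a common hyperplane of $V_w$ containing $V_{\ell_1-1}$. By Lemma \ref{gauss}(iii), the product in question is at most
\[\gb w{\ell_1}\gb{w-\ell_1+1}1\prod_{i=2}^r\gb{w-1}{\ell_i}<\frac{q^{w-\ell_1+1}}{q-1}\,q^{-(L-\ell_1)}P.\qedhere\]
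\end{proof}

\begin{proposition}\label{above}
Let $w\leq n<L$, and let $\cS_i\subseteq\binom{[n]}{\ell_i}$ $(i\in[r])$ be non-empty, shifted and $w$-admissible. Then $\prod_i\wt(\cS_i)\leq P$, with equality only if $\cS_i=\binom{[w]}{\ell_i}$ for all $i$.
\end{proposition}
\begin{proof}
We use induction on $w$, for all $n$ and $\ell_i$ at once. The case $w=0$ is vacuous, since it would give $L=0$. The assertion is clear if all sets lie in $[w]$, so assume that they do not. For $w<x\leq n$, let $Z_x$ be the weight of the tuples $(S_1,\ldots,S_r)\in\prod_i\cS_i$ with $\max\bigcup_iS_i=x$. We claim that
\begin{equation}\label{Zx}
Z_x\leq q^{x-L}P.
\end{equation}
Together with Lemma \ref{inside}, this completes the proof, since it gives
$$\prod_{i=1}^r\wt(\cS_i)<\Big(\frac{q^{w+1-L}}{q-1}+\sum_{x=w+1}^nq^{x-L}\Big)P=\frac{q^{n+1-L}}{q-1}\,P\leq P.$$

Consider a tuple counted by $Z_x$, and put $\sigma(j)=\sum_i|S_i\cap(x-j,x]|$ for $j\in[x]$. Any witness $u$ satisfies $u\leq w<x$ and $\sigma(x-u)\leq w-u<x-u$. Hence there is a least $m\geq1$ with $\sigma(m)\leq m$, and every witness satisfies $u\leq x-m$. Since $\sigma$ is non-decreasing and $\sigma(1)\geq1$, we have $\sigma(m)=m$. It follows that $m\leq\sigma(x-u)\leq w$.

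Define the \emph{block} of the tuple to be $(m;B_1,\ldots,B_r)$, where $B_i=\{y\in[m]:y+x-m\in S_i\}$. Writing $b_i=|B_i|$, we get from the minimality of $m$ that
\begin{equation}\label{block}
\sum_ib_i=m\qquad\text{and}\qquad\sum_i|B_i\cap[j]|=m-\sigma(m-j)<j\quad(0<j<m).
\end{equation}

Fix a block that occurs. The tuples counted by $Z_x$ with this block correspond exactly to the elements of $\prod_i\cS_i'$, where
$$\cS_i'=\{S\subseteq[x-m]:S\cup(B_i+x-m)\in\cS_i\}\subseteq\binom{[x-m]}{\ell_i-b_i}.$$
These families are non-empty and shifted. They are $(w-m)$-admissible, because all witnesses of the original tuples are at most $x-m$. Moreover, $w-m\leq x-m<L-m=\sum_i(\ell_i-b_i)$. By induction and \eqref{concat}, the contribution of this block to $Z_x$ is at most
\begin{equation}\label{top}
\prod_{i=1}^r\wt(B_i)\gb{w-m}{\ell_i-b_i}q^{b_i(x-m-\ell_i+b_i)}.
\end{equation}
On the other hand, the tuples $(T_1,\ldots,T_r)\in\prod_i\binom{[w]}{\ell_i}$ with $T_i\cap[m]=B_i$ for all $i$ have total weight
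\begin{equation}\label{bottom}
\prod_{i=1}^r\wt(B_i)\gb{w-m}{\ell_i-b_i}q^{(m-b_i)(\ell_i-b_i)}.
\end{equation}
The $i$th exponent in \eqref{top} exceeds that in \eqref{bottom} by $b_ix-m\ell_i$, and these differences add up to $m(x-L)\leq x-L$. So \eqref{top} is at most $q^{x-L}$ times \eqref{bottom}.

By \eqref{block}, such a tuple $(T_1,\ldots,T_r)$ determines the block: $m$ is the least positive $j$ with $\sum_i|T_i\cap[j]|\geq j$. Therefore the sum of \eqref{bottom} over all blocks is at most $P$. This proves \eqref{Zx}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
We may assume that all families are non-empty. In the notation of Section \ref{sec2}, we have $1\leq\ell_i\leq w<n<L$. Propositions \ref{reduce}(i) and \ref{above} give
$$\prod_i|\cF_i|=\prod_i|\cA_i|\leq\prod_i\wt(\cS_i)\leq P,$$
which is \eqref{main}. If equality holds, then $\cS_i=\binom{[w]}{\ell_i}$ and $|\cA_i|=\gb w{\ell_i}$ for all $i$. By Proposition \ref{reduce}(ii), the $\cF_i$ then form a $t$-star. Conversely, every $t$-star gives equality.\qed

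\section{At and below the threshold}\label{sec4}
In the first two subsections, $r\geq3$, $n=r\ell$, $k=(r-1)\ell$ and $Q=q^\ell$, and all $\ell_i$ equal $\ell\geq1$.

\subsection{The case $t=1$}
The \emph{density} of a family in $\gb Vd$ is its size divided by $\gb nd$. Put $z=Q^{-r}$ and
$$\psi(y)=z+(1-z)y,\qquad o(y)=\frac y{1-y}=\frac{\psi(y)-z}{1-\psi(y)}.$$
For $j\in[r-1]$, the $j\ell$-subspaces of a hyperplane have density $\gamma_j=\frac{Q^{r-j}-1}{Q^r-1}$, and $\psi(\gamma_j)=Q^{-j}$. We also set
$$\theta_j=\frac{Q^j-1}{Q^r-Q^j}=\frac z{o(\gamma_j)}.$$

A real function $h$ on $\gb Vi$ is \emph{harmonic of degree $i$} if $\sum_{X\supseteq Y}h(X)=0$ for every $(i-1)$-subspace $Y$. The same then holds for all $Y$ of dimension less than $i$. For $A\in\gb Vd$, write $h_d(A)=\sum_{X\subseteq A}h(X)$. The next lemma is the usual eigenvalue computation for $q$-Kneser graphs (cf.\ \cite{FW,ST}).

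\begin{lemma}\label{mixing}
Let $j\in[r-1]$, and let $(A,B)$ be uniformly distributed over the pairs in $\gb V\ell\times\gb V{j\ell}$ with $A\cap B=0$. For real functions $f$ on $\gb V\ell$ and $g$ on $\gb V{j\ell}$,
$$\E[f(A)g(B)]\geq\E f\,\E g-\sqrt{\theta_1\theta_j\Var f\,\Var g}.$$
If equality holds and $f,g$ are non-constant, then $g-\E g=h_{j\ell}$ for a harmonic $h$ of degree $1$. If $j=1$ and $f=g$ is of this form, then equality holds.
\end{lemma}
\begin{proof}
Put $d=j\ell$ and $Kf(B)=\E[f(A)\mid B]$. The adjoint of $K$ is $K^*g(A)=\E[g(B)\mid A]$. The harmonic functions of degree $i$ form the orthogonal complement of the functions lifted from $\gb V{i-1}$. By induction, the functions $h_\ell$ with $h$ harmonic of degree $0,1,\ldots,\ell$ therefore span all functions on $\gb V\ell$.

Let $h$ be harmonic of degree $i\leq\ell$. By M\"obius inversion, the indicator of $X\cap B=0$ equals $\sum_{Y\subseteq X\cap B}(-1)^{\dim Y}q^{\binom{\dim Y}2}$. Hence $\sum_{X\cap B=0}h(X)=(-1)^iq^{\binom i2}h_d(B)$. Given $B$, a random $i$-subspace of $A$ is uniform among the $q^{id}\gb{n-d}i$ such subspaces $X$. Thus
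\begin{equation}\label{eigen}
Kh_\ell=(-1)^iq^{\binom i2-id}\gb\ell i\gb{n-d}i^{-1}h_d,
\end{equation}
and the same formula with $\ell$ and $d$ interchanged gives $K^*h_d$. So $K^*Kh_\ell=\mu_ih_\ell$, where $\mu_0=1$ and
$$\frac{\mu_{i+1}}{\mu_i}=q^{2i-\ell-d}\,\frac{(q^{\ell-i}-1)(q^{d-i}-1)}{(q^{n-d-i}-1)(q^{n-\ell-i}-1)}<1\qquad(0\leq i<\ell).$$
In particular $\mu_1=\theta_1\theta_j$. On functions of mean zero, $K$ thus has norm at most $\sqrt{\theta_1\theta_j}$, and this value is attained only in degree $1$. The first two assertions follow from the Cauchy--Schwarz inequality and \eqref{eigen}. For the last one, note that \eqref{eigen} reads $Kh_\ell=-\theta_1h_\ell$ when $i=j=1$.
\end{proof}

\begin{proposition}\label{tone}
Let $\cA_1,\ldots,\cA_r\subseteq\gb V\ell$ be $(n-1)$-bounded, with $\prod_i|\cA_i|\geq\gb{n-1}\ell^r$. Then there is a hyperplane $W$ such that $\cA_i=\gb W\ell$ for all $i$.
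\end{proposition}
\begin{proof}
Order the families so that their densities satisfy $\alpha_1\leq\cdots\leq\alpha_r$. By assumption, $\prod_i\alpha_i\geq\gamma_1^r$. The function $y\mapsto\log\psi(\exp y)$ is increasing and strictly convex, so
\begin{equation}\label{jensen}
\prod_{i=1}^r\psi(\alpha_i)\geq z,\quad\text{with equality only if }\alpha_1=\cdots=\alpha_r=\gamma_1.
\end{equation}
For $j\in[r]$, define $b_j$ by $\psi(b_j)\prod_{i>j}\psi(\alpha_i)=z$. By \eqref{jensen} and the ordering, the product over $i>j$ lies between $Q^{j-r}$ and $1$. Hence $0\leq b_j\leq\gamma_j$ for $j<r$. Also $b_1\leq\alpha_1$ and $b_r=0$. The identity $\psi(b_{j+1})=\psi(b_j)\psi(\alpha_{j+1})$ can be rewritten as
\begin{equation}\label{law}
b_{j+1}=b_j\alpha_{j+1}-z(1-b_j)(1-\alpha_{j+1}).
\end{equation}

We first show that if $j<r$ and $\alpha:=\alpha_{j+1}<1$, then
\begin{equation}\label{odds}
o(b_j)\,o(\alpha)\leq o(\gamma_j)\,o(\gamma_1)=\frac{z^2}{\theta_1\theta_j}.
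\end{equation}
This is clear if $\alpha\leq\gamma_1$. Otherwise put $x=\psi(\alpha)>1/Q$ and $s=r-j$. The ordering gives $\psi(b_j)\leq z/x^s<1$, and so
$$o(b_j)\,o(\alpha)\leq\frac{z(1-x^s)}{x^s-z}\cdot\frac{x-z}{1-x}=z+z(1-z)\sum_{i=1}^{s-1}\frac{x^i}{x^s-z}.$$
The right side is non-increasing for $x\geq1/Q$, and at $x=1/Q$ it equals $o(\gamma_j)o(\gamma_1)$. This proves \eqref{odds}.

Let $\cB_j$ be the family of $j\ell$-subspaces of the form $A_1+\cdots+A_j$ with $A_i\in\cA_i$, and let $\beta_j$ be its density. Then $\beta_1=\alpha_1\geq b_1$ and $\beta_r=0=b_r$.

\medskip\noindent\textbf{Claim.} If $j<r$ and $\beta_j\geq b_j$, then $\beta_{j+1}\geq b_{j+1}$. If the first inequality is strict, so is the second.
\medskip

Put $\alpha=\alpha_{j+1}$. If $\alpha=1$, then $b_j=b_{j+1}=0$ and the claim is clear. Suppose that $\alpha<1$, so that $b_j>0$. Let $f$ be the indicator of $\cA_{j+1}$, and let $g$ be $b_j/\beta_j$ times the indicator of $\cB_j$. Then $\E g=b_j$ and $\Var g\leq b_j(1-b_j)$, strictly so if $\beta_j>b_j$. In Lemma \ref{mixing}, the sum $A+B$ is uniformly distributed. Using that lemma, \eqref{odds} and \eqref{law}, we obtain
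\begin{align*}
\beta_{j+1}\geq\E[f(A)g(B)]&\geq b_j\alpha-\sqrt{\theta_1\theta_j\,b_j(1-b_j)\,\alpha(1-\alpha)}\\
&\geq b_j\alpha-z(1-b_j)(1-\alpha)=b_{j+1}.
\end{align*}
The second inequality is strict if $\beta_j>b_j$. The claim follows.

Since $\beta_r=b_r$, we must have $\beta_j=b_j$ for every $j$. For $j=1$ this is equality in \eqref{jensen}. Hence all $\alpha_i$ equal $\gamma_1$, and $\beta_{r-1}=\gamma_{r-1}$. Also, equality holds in Lemma \ref{mixing} at the step $j=r-1$. So the indicator of $\cB_{r-1}$ is $\gamma_{r-1}+h_{n-\ell}$, with $h$ harmonic of degree $1$.

Let $H$ range over the hyperplanes of $V$. As the values of $h$ sum to zero, we have $\sum_Hh_{n-1}(H)=0$ and $\sum_{H\supseteq B}h_{n-1}(H)=q^{\ell-1}h_{n-\ell}(B)$ for $B\in\gb V{n-\ell}$. Thus the indicator of $\mathcal G=\{B^\perp:B\in\cB_{r-1}\}\subseteq\gb V\ell$ is $\gamma_{r-1}+h'_\ell$, with $h'$ harmonic of degree $1$. By Lemma \ref{mixing}, the proportion of trivially intersecting pairs that lie in $\mathcal G\times\mathcal G$ is
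$$\gamma_{r-1}^2-\theta_1\gamma_{r-1}(1-\gamma_{r-1})=0,$$
because $o(\gamma_{r-1})=\theta_1$. So $\mathcal G$ is an intersecting family of size $\gb{n-1}{\ell-1}$.

As $n>2\ell$, Theorem \ref{thm1} applied to $(\mathcal G,\mathcal G)$ shows that $\cB_{r-1}=\gb W{n-\ell}$ for a hyperplane $W$. Every $\ell$-subspace not contained in $W$ has a complement contained in $W$, so it is not in $\cA_r$. Hence $\cA_r=\gb W\ell$. All densities are equal, so any family could have been placed last. Lemma \ref{sameW} shows that the $r$ hyperplanes obtained in this way coincide.
\end{proof}

\subsection{General $t$}
For $S\in\binom{[n]}\ell$ and $u\in[n]$, put $X_S(u)=r|S\cap[u]|-u$. The \emph{height} of $S$ is $\max_uX_S(u)$, and a \emph{peak} of $S$ is a point $u\in[n]$ attaining this maximum. The height is at most $k$, and it is non-negative because $X_S(n)=0$. Write $s_\lambda=\gb{n-\lambda}\ell$. For $a\in[\ell]$ and $0\leq\lambda\leq(r-1)a$, put $u=ra-\lambda$ and define
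$$\cE(\lambda,a)=\Big\{S\in\binom{[n]}\ell:|S\cap[u]|\geq a\Big\},\qquad M(\lambda,a)=(u-a,u]\cup(k+a,n]\in\cE(\lambda,a).$$

\begin{lemma}\label{walks}
The following hold.
\begin{itemize}
\item[\rm(i)] $\wt(\cE(\lambda,a))\leq s_\lambda$, with equality only if $a=\ell$. Also $\wt(M(\lambda,a))\geq\frac1{16}\wt(\cE(\lambda,a))$.
\item[\rm(ii)] For $0\leq\lambda\leq k$, the sets of height at least $\lambda$ have total weight at most $4s_\lambda$, and those of height greater than $\lambda$ have total weight at most $4s_\lambda/Q$.
\item[\rm(iii)] The sets of height $\lambda$ with more than one peak have total weight at most $96s_\lambda/Q$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Put $g=u-a$ and $\rho=\ell-a$. Then $k-\lambda=g+(r-1)\rho$, and so
\begin{equation}\label{exponent}
s_\lambda=q^{ag+\rho k+\rho g}N(\ell,k-\lambda).
\end{equation}
The weight of $\cE(\lambda,a)$ counts the $\ell$-subspaces containing some $a$-subspace of $V_u$. It is therefore at most
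$$\gb ua\gb{n-a}\rho=q^{ag+\rho k}N(a,g)N(\rho,k).$$
Since $\wt(M(\lambda,a))=q^{ag+\rho k}$, the second assertion follows from Lemma \ref{gauss}(i). We also get
\begin{equation}\label{ratio}
\frac{\wt(\cE(\lambda,a))}{s_\lambda}\leq q^{-\rho g}N(\rho,k)\,\frac{N(a,g)}{N(\ell,k-\lambda)},
\end{equation}
where the last fraction is at most $1$. This settles the case $\rho=0$. If $\rho,g\geq1$, then the right side is less than $1$, because $N(\rho,k)<q^\rho$. If $\rho\geq1$ and $g=0$, then $N(a,g)=1$, and both $\ell$ and $k-\lambda=(r-1)\rho$ are at least $\rho+1$. Lemma \ref{gauss}(ii) then gives $N(\rho,k)<N(\ell,k-\lambda)$.

(ii) Suppose that $S$ has height at least $\lambda$ and a peak $v$, and put $a=|S\cap[v]|$. Then $1\leq a\leq v\leq ra-\lambda$, so $S\in\cE(\lambda,a)$. We now sum over $a$, noting that the values $g=(r-1)a-\lambda$ differ by at least $2$. Use (i) for $a=\ell$ and for the value of $a$, if any, with $g\leq1$. By \eqref{ratio}, the other terms add up to at most $4(2^{-2}+2^{-4}+\cdots)s_\lambda=\frac43s_\lambda$. This gives the first bound, and the second follows from $s_{\lambda+1}\leq s_\lambda/Q$.

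(iii) Let $u<u'$ be peaks of $S$, and put $a=|S\cap[u]|$ and $a'=|S\cap[u']|$. Then $1\leq a<a'\leq\ell$, $u=ra-\lambda$ and $u'=ra'-\lambda$. In particular we may assume that $\ell\geq2$. Put $j=a'-a$, $g=u-a$, $g'=u'-a'=g+(r-1)j$ and $\rho'=\ell-a'$. By \eqref{concat} and Lemma \ref{gauss}(i), the sets with $a$, $j$ and $\rho'$ elements in $[u]$, $(u,u']$ and $(u',n]$, respectively, have weight at most $4^3q^{ag+jg'+\rho'k}$. By \eqref{exponent} for $a'$, we have $s_\lambda\geq q^{a'g'+\rho'k+\rho'g'}$. The second exponent exceeds the first by
$$a(g'-g)+\rho'g'\geq2j(a+\rho')=2j(\ell-j)\geq2(\ell-1).$$
There are at most $\binom\ell2$ pairs $(a,a')$, and $64\binom\ell2q^{2-\ell}\leq96$ for $\ell\geq2$. The bound follows.
\end{proof}

\begin{proposition}\label{boundary}
Let $1\leq t\leq k$ and $Q\geq2^{2r+5}$. Let $\cS_1,\ldots,\cS_r\subseteq\binom{[n]}\ell$ be $(n-t)$-admissible, with $\prod_i\wt(\cS_i)\geq s_t^r$. Then $\cS_i=\binom{[n-t]}\ell$ for all $i$.
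\end{proposition}
\begin{proof}
Since $L=n$, condition \eqref{witness} says that $\sum_i|S_i\cap[u]|\geq u+t$. This forces $u\in[n]$, and is equivalent to $\sum_iX_{S_i}(u)\geq rt$. Let $\lambda_i$ be the least height of a member of $\cS_i$, and call the members of this height \emph{lowest}. Choosing a lowest member from each family, we see that $\Delta:=\sum_i\lambda_i-rt\geq0$.

Put $\kappa=s_t/s_{t-1}$. By Lemma \ref{gauss}(iii), we have $\kappa\leq1/Q$ and $s_\lambda\leq\kappa^{\lambda-t}s_t$ for $0\leq\lambda\leq k$. Hence the numbers $\eta_i=\wt(\cS_i)/s_{\lambda_i}$ satisfy
\begin{equation}\label{eta}
\eta_1\cdots\eta_r\geq Q^\Delta\geq1.
\end{equation}
By Lemma \ref{walks}(ii), $\eta_i\leq4$ for all $i$. Since $Q\geq32\cdot4^r$, it follows that $\Delta=0$ and $\eta_i\geq4^{1-r}>100/Q$. By Lemma \ref{walks}(ii) and (iii), every $\cS_i$ therefore has a lowest member with only one peak.

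As $\Delta=0$, a witness for a tuple of lowest members is a peak of each of them. So the $r$ members just found have the same peak $u$. Replacing one of them at a time, we see that every lowest member of every family has a peak at $u$. Put $a_i=(u+\lambda_i)/r$, $\cE_i=\cE(\lambda_i,a_i)$ and $M_i=M(\lambda_i,a_i)$. Then $\sum_ia_i=u+t$, and all lowest members of $\cS_i$ belong to $\cE_i$.

Lemma \ref{walks}(i) and (ii) now give $\eta_i\leq1+4/Q$, and even $\eta_i\leq\frac{15}{16}+4/Q$ if $M_i\notin\cS_i$. The latter would imply $\prod_i\eta_i\leq\exp(4r/Q-1/16)<1$, contrary to \eqref{eta}. Hence $M_i\in\cS_i$ for all $i$.

Let $S\in\cS_1$, and let $v$ be a witness for $(S,M_2,\ldots,M_r)$. Then the function
$$f(y)=|S\cap[y]|+\sum_{i\geq2}|M_i\cap[y]|-y$$
satisfies $f(v)\geq t>0=f(n)$. We claim that $f(u)\geq f(v)$. If $v<u$, then some $M_i$ with $i\geq2$ meets $[v]$, because $f(v)>0$. This $M_i$ contains $(v,u]$, and the claim follows. If $v>u$, then no $M_i$ with $i\geq2$ contains $(v,n]$, because $f(v)>f(n)$. So none of them meets $(u,v]$, and the claim follows again.

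Thus $f(u)\geq t$, that is, $S\in\cE_1$. By symmetry, $\cS_i\subseteq\cE_i$ for all $i$. Now \eqref{eta} and Lemma \ref{walks}(i) force $\cS_i=\cE_i$ and $a_i=\ell$ for all $i$. Then $u=n-t$, as required.
\end{proof}

\subsection{Proofs of Theorems \ref{thm2} and \ref{thm3}}
\begin{proof}[Proof of Theorem \ref{thm2}]
With $\ell=n-k$, we have $n=r\ell$. Suppose that $\prod_i|\cA_i|\geq\gb w\ell^r$. It suffices to show that all $\cA_i$ equal $\gb W\ell$ for one $w$-subspace $W$. For $t=1$ this is Proposition \ref{tone}. If $q^\ell\geq2^{2r+5}$, take the families $\cS_i$ from Proposition \ref{reduce}. By Proposition \ref{boundary}, they all equal $\binom{[w]}\ell$. Hence $|\cA_i|=\gb w\ell$ for all $i$, and Proposition \ref{reduce}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Put $\ell=n-k\geq1$ and $w=n-t$, so that $r\ell<n$. If $r\ell\leq w$, take $\cA_i=\gb V\ell$ for all $i$. Otherwise put
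$$u=\Big\lceil\frac{r\ell-w}{r-1}\Big\rceil\geq1,\qquad j=(r-1)u-(r\ell-w)\in\{0,\ldots,r-2\}.$$
Note that $\ell-u=\lfloor(k-t)/(r-1)\rfloor\geq r$. Let $g_i=1$ for $i\leq j$ and $g_i=0$ for $i>j$. Put $a_i=u-g_i$ and $\rho_i=\ell-a_i$, and let $\cA_i$ consist of the $\ell$-subspaces $A$ with $\dim(A\cap V_u)\geq a_i$. Since $m:=\sum_i\rho_i=w-u$, these families are $w$-bounded.

Considering the pivot set $(g_i,u]\cup(n-\rho_i,n]$, we get $|\cA_i|\geq q^{a_ig_i+\rho_ik}$. As $k-t=g_i+m-\rho_i$ for every $i$, we have
$$\sum_{i=1}^r(a_ig_i+\rho_ik)-r\ell(k-t)=m(n-r\ell)-\sum_{i=1}^r\rho_ig_i\geq(r-j)(\ell-u)\geq2r.$$
By Lemma \ref{gauss}(i), $\prod_i|\cA_i|\geq4^rq^{r\ell(k-t)}>\gb w\ell^r$. Taking orthogonal complements gives the required families.
\end{proof}

\end{document}
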